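\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Af}{\mathbb A}
\newcommand{\Pj}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\Am}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Divisors in very short intervals]{Divisors in very short intervals and\\ integer points close to a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of divisors in $(y,z]$ of the values $F(n)$, $x<n\le x+h$, of an irreducible polynomial by its expected size plus $\sqrt h$, up to a factor $x^\eps$, however short the two intervals are. The same argument shows that $O(\delta N^{1+\eps}+N^{1/2+\eps})$ integer points lie within distance $\delta$ of a smooth convex curve dilated by $N$. We also show that the exact constant in the problem of Erd\H os and Rosenfeld on divisors near $\sqrt n$ is five. The upper bounds rest on Vojta's height inequality, proved in a recent preprint of OpenAI.
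\end{abstract}

\maketitle

\section{Introduction}

Integers with a divisor in a given interval are well understood when they are counted over a long range. Much less is known in a short range, or among the values of a polynomial. There most of the candidate divisors have no multiple at all, and the problem is to bound the number of those that do.

For an irreducible $F\in\Z[t]$ of degree $g\ge1$, define
\begin{align*}
\tau(n;y,z)&:=|\{d\mid n:\ y<d\le z\}|,\\
H_F(x,y,z)&:=|\{1\le n\le x:\ \tau(F(n);y,z)\ge1\}|,\\
S_F(x,h;y,z)&:=\sum_{x<n\le x+h}\tau(F(n);y,z).
\end{align*}
We omit the subscript when $F(t)=t$, and we assume throughout that
\begin{equation}\label{range}
y\ge1,\qquad y+1\le z\le 2y,\qquad \eta:=(z-y)/y .
\end{equation}
The expected size of $S_F$ is about $\eta h$. When $h<y$, the divisor bound gives $S_F\ll x^\eps h$, and treating one divisor at a time gives $S_F\ll x^\eps(z-y)$. Both estimates can exceed $\eta h$ by a power of $x$.

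Ford \cite{F} determined the order of $H(x,y,z)$, also in ranges of length $h\ge x/(\log z)^{10}$. Ford and Tenenbaum \cite{FT} found how small $\eta$ must be for the divisor to be usually unique. The work of Tenenbaum \cite{T} and of Ford and Qian \cite{FQ} on $H_F$ concerns $y\le x$. For a single integer, Radomskii \cite{R} has just proved Ruzsa's conjecture, in the form
\begin{equation}\label{rad}
\tau(n;y,y+yn^{-\eps})\ll_\eps1 .
\end{equation}
Summed over $n$, this gives $S\ll h$. We show that the whole factor $\eta$ can be saved, until a second and unavoidable term takes over.

\begin{thm}\label{T1}
Let $\eps>0$, $x\ge x_0(F)$ and $1\le h\le x$. If $y\le x^{g/2}$, or if $h=x$, then
\[
S_F(x,h;y,z)\ll_{F,\eps}x^\eps\big(\eta h+\sqrt h\,\big).
\]
\end{thm}

Taking $F(t)=t$, or summing over dyadic ranges, we obtain the following.

\begin{cor}\label{C2}
For $x\ge2$, $1\le h\le x$ and $y\le\sqrt x$, we have
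\[
H(x+h,y,z)-H(x,y,z)\ll_\eps x^\eps\big(\eta h+\sqrt h\,\big).
\]
For $x\ge2$ and all $y\ge1$, we have $H_F(x,y,z)\ll_{F,\eps}x^\eps(\eta x+\sqrt x\,)$.
\end{cor}

For $F(t)=t$, neither term can be reduced. The first is the mean value over $x$. The second is attained by the integers $(m-j)(m+j)$ with $0\le j<\sqrt h$, when $x+h=m^2$, $y=m-\sqrt h$ and $z=m$.

The sum $S$ counts integer points close to a hyperbola, and the method applies to general curves. We write $\|\cdot\|$ for the distance to the nearest integer.

\begin{thm}\label{T3}
Let $A\ge1$, $N\ge2$ and $1\le T\le N^A$. Let $f\in C^\infty[N,2N]$ be real valued, with
\begin{equation}\label{der}
C_j^{-1}TN^{-j}\le|f^{(j)}(t)|\le C_jTN^{-j}\qquad(j\ge1,\ N\le t\le 2N).
\end{equation}
Then, for $\eps>0$ and $0\le\delta\le\frac12$,
\[
|\{n\in[N,2N]\cap\Z:\ \|f(n)\|\le\delta\}|\ll\delta N^{1+\eps}+N^{1/2+\eps}.
\]
The implied constant depends only on $A$, $\eps$ and finitely many of the $C_j$.
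\end{thm}

\begin{thm}\label{T4}
Let $\Gamma$ be a closed $C^\infty$ plane curve with nowhere vanishing curvature. For $N\ge2$ and $0\le\delta\le1$, the number of integer points within distance $\delta$ of $N\Gamma$ is
$\ll_{\Gamma,\eps}\delta N^{1+\eps}+N^{1/2+\eps}$.
\end{thm}

The exponent $\frac12$ is best possible in both theorems, as the parabola $w^2=Nt$ shows when $N$ is a square. Theorem \ref{T4} is the bound that would follow from the conjectured error term $O(N^{1/2+\eps})$ in the lattice point problem for convex domains. For $\delta=0$ it is a theorem of Bombieri and Pila \cite{BP}, and for $\delta\ge N^{-77/208}$ it follows from Huxley's error term \cite{Hu2}. For earlier, weaker bounds with small $\delta>0$, see \cite{Hu1,FiT}.

Our last result concerns a single integer. The interval $(\sqrt n,\sqrt n+n^{1/4}]$ contains at most one divisor of $n$. Erd\H os and Rosenfeld \cite{ER} found infinitely many $n$ with four divisors in $(\sqrt n,\sqrt n+Cn^{1/4}]$, for a suitable $C$. They asked whether, for large $n$, the number is bounded independently of $C$. By \eqref{rad} it is, but no numerical bound results. We determine the exact one.

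\begin{thm}\label{T5}
There is a $\vartheta>0$ such that
\[
\tau(n;\sqrt n,\sqrt n+n^{1/4+\vartheta})\le5\qquad(n\ge1).
\]
Moreover, $\tau(n;\sqrt n,\sqrt n+7n^{1/4})=5$ for infinitely many $n$.
\end{thm}

All our upper bounds, like \eqref{rad}, use Vojta's height inequality. This is the Main Conjecture of \cite{V87}, established in the December 2026 preprint \cite{OA}. We state it as Lemma \ref{vojta} and use it as a black box; we have not checked its proof. A reader who prefers not to rely on \cite{OA} may read the upper bounds as consequences of Vojta's Main Conjecture over $\Q$. We give no effective values for the constants. Because of the factor $x^\eps$, Theorem \ref{T1} says nothing new when $z=2y$.

\section{Auxiliary estimates}

Implied constants may depend on $\eps$, $F$, $A$, $\Gamma$, the $C_j$, and on integers $k,s,\Delta$ determined by these. They never depend on $x,h,y,z,N,T,\delta$.

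For a divisor $D$ on a projective variety over $\Q$, let $\lambda_{D,p}$ $(p\le\infty)$ be Weil functions, and let $\hgt_D=\sum_{p\le\infty}\lambda_{D,p}$ be the associated height. We write $\Pi$ for the hyperplane at infinity of an affine space. Its standard Weil functions vanish at integer points for all finite $p$. For an integer point $P=(P_i)$ we put $|P|:=\max(1,\max_i|P_i|)$.

The first lemma is the case of the field $\Q$ and the single place $\infty$ of \cite[Conjecture 3.4.3]{V87}; see \cite[Theorem A]{OA}.

\begin{lem}\label{vojta}
Let $Y$ be a smooth, projective, geometrically irreducible variety over $\Q$. Let $K$ be a canonical divisor, $\Am$ an ample divisor, and $D$ a reduced divisor with simple normal crossings. For each $\eps>0$, there is a proper Zariski closed $Z\subset Y$ such that
\[
\lambda_{D,\infty}(P)+\hgt_K(P)\le\eps\hgt_\Am(P)+O(1)\qquad(P\in Y(\Q)\smallsetminus Z).
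\]
\end{lem}

We shall mostly use it in the following form. Informally, a general integer point cannot lie in an algebraically defined box of very small volume.

\begin{lem}\label{volume}
Let $V$ be a geometrically irreducible closed subvariety of an affine space over $\Q$, of dimension $m$. Let $\omega\ne0$ be a rational $m$-form on $V$ whose pull-back under every birational morphism from a smooth variety to $V$ is regular. Let $f_1,\dots,f_m$ be non-zero rational functions on $V$, and write
\[
\frac{\dd f_1}{f_1}\wedge\dots\wedge\frac{\dd f_m}{f_m}=J\omega .
\]
Then there is a proper closed $Z\subset V$ such that, at every integer point $P\in V\smallsetminus Z$, the $f_i$ are defined and non-zero, $J$ is defined, and $|J(P)|\ll|P|$.
\end{lem}

\begin{proof}
We may assume $J\ne0$. Choose a resolution $\rho:Y\to\overline V$ of the projective closure such that the supports of $\rho^*\Pi$ and of all the $\dv f_i$ lie in a reduced divisor $D$ with simple normal crossings. Put $K:=\dv\omega$ on $Y$. After removing a proper closed set, we may identify $P$ with a rational point of $Y$ lying outside every divisor considered.

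By hypothesis, $K+c\rho^*\Pi$ is effective for some $c$. Since $P$ is an integer point, it follows that $\sum_{p<\infty}\lambda_{K,p}(P)\ge-O(1)$. Hence
\[
\lambda_{K,\infty}(P)\le\hgt_K(P)+O(1).
\]
The form $J\omega$ has at most logarithmic poles along $D$ and no other poles. Thus $\dv J+K+D$ is effective, and
\[
\log|J(P)|\le\lambda_{K,\infty}(P)+\lambda_{D,\infty}(P)+O(1).
\]
Lemma \ref{vojta} now gives $\log|J(P)|\le\eps\hgt_\Am(P)+O(1)$. As $\rho^*\Pi$ is big, we have $\hgt_\Am(P)\ll1+\log|P|$ outside a proper closed set. It remains to take $\eps$ small enough.
\end{proof}

To avoid the set $Z$, we use two facts about polynomials.

\begin{lem}\label{avoid}
Let $\Phi$ be a non-zero polynomial over $\Q$ of degree at most $\Delta$.

{\rm(i)} At most $\Delta$ values of any one variable make $\Phi$ vanish identically in the other variables.

{\rm(ii)} Suppose that the variables form $k$ pairs, that $\Sc\subset\Q^2$, and that $\Phi(P_1,\dots,P_k)=0$ for all $P_1,\dots,P_k\in\Sc$. Then some non-zero polynomial in $\Q[t,w]$ of degree at most $\Delta$ vanishes on $\Sc$.
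\end{lem}

\begin{proof}
For (i), consider a non-zero coefficient of $\Phi$ as a polynomial in the other variables. If the conclusion of (ii) fails, the same device gives $P_1\in\Sc$ with $\Phi(P_1,\cdot)\not\equiv0$. Repeating this $k$ times contradicts the hypothesis.
\end{proof}

In the next two lemmas $X\ge2$, degrees are at most $\Delta$, and an integer or integer polynomial is called \emph{small} if it, or each of its coefficients, is $\ll X^{O(1)}$.

\begin{lem}\label{res}
Let $G_1,G_2\in\Z[t]$ be small and coprime in $\Q[t]$, with $G_1$ non-constant. Let $v\ne0$ be a small integer. Then $G_1(n)\mid vG_2(n)$ for $\ll X^\eps$ integers $n$.
\end{lem}

\begin{proof}
Some combination of $G_1$ and $G_2$ with coefficients in $\Z[t]$ is a small non-zero integer $v'$. Then $G_1(n)\mid vv'$, and the divisor bound applies.
\end{proof}

\begin{lem}\label{curve}
Let $\mathcal C$ be an irreducible complex plane curve of degree at most $\Delta$ which is not a vertical line. Let $\Sc$ be a set of integer points $(n,m)\in\mathcal C$ with $|n|,|m|\le X$, and with $n$ in an interval of length $h$, where $1\le h\le X$. Then either $|\Sc|\ll X^\eps\sqrt h$, or $\mathcal C$ is a graph $w=G(t)/v$, where $G\in\Z[t]$ and $v\ge1$ are small and no prime divides both $v$ and all coefficients of $G$.
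\end{lem}

\begin{proof}
We may assume $|\Sc|>\Delta^2$. By B\'ezout's theorem, a polynomial of degree at most $\deg\mathcal C$ vanishing on $\Sc$ is proportional to the equation of $\mathcal C$. By Cramer's rule, this equation may be taken to be a small primitive $\Psi\in\Z[t,w]$.

Heath-Brown \cite[Theorem 15]{HB} showed that an absolutely irreducible curve of bounded degree has
\[
\ll B^\eps\exp\{\log B_1\log B_2/\log B\}
\]
integer points with $|t|\le B_1$, $|w|\le B_2$. Here $B$ is the maximum of $B_1^iB_2^j$ over the monomials $t^iw^j$ of its equation. Suppose $\deg_w\Psi\ge2$. We translate $t$ and take $B_1=h+1$, $B_2=X$. Then $X^2\le B\le(2X)^\Delta$, which gives the first alternative.

Otherwise $\Psi=v(t)w-G(t)$, with $v$ and $G$ coprime. If $v$ is non-constant, Lemma \ref{res} gives $|\Sc|\ll X^\eps$. If $v$ is constant, the second alternative holds.
\end{proof}

The following is a simple form of an estimate of Konyagin \cite{Ko}.

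\begin{lem}\label{kon}
Let $G\in\Z[t]$ have degree $s\ge1$, and suppose that no prime factor of $v\ge1$ divides all its coefficients. Then $v\mid G(n)$ for $\ll v^\eps(1+Lv^{-1/s})$ integers $n$ in any interval of length $L$.
\end{lem}

\begin{proof}
Let $p^\nu\,\|\,v$. By Gauss's lemma, $|G(n)|_p=\prod_\alpha|n-\alpha|_p$ for $n\in\Z$, where $\alpha$ runs over the roots of $G$ in $\overline{\Q}_p$ with $|\alpha|_p\le1$. So $p^\nu\mid G(n)$ forces $|n-\alpha|_p\le p^{-\nu/s}$ for some $\alpha$. This confines $n$ to at most $s$ classes modulo $p^{\lceil\nu/s\rceil}$. Altogether, $n$ lies in $\ll v^\eps$ classes to a modulus at least $v^{1/s}$.
\end{proof}

We also need the planar case of the partitioning theorem of Guth and Katz \cite[Theorem 4.1]{GK}.

\begin{lem}\label{gk}
For every finite $\PP\subset\R^2$ and every integer $R\ge1$, there is a non-zero $\Psi\in\R[t,w]$ of degree at most $R$ such that each connected component of $\{\Psi\ne0\}$ contains $\ll|\PP|/R^2$ points of $\PP$.
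\end{lem}

\section{Decomposition and outline of the proof}

Theorems \ref{T1}, \ref{T3} and \ref{T4} each concern a finite set $\PP\subset\Z^2$. We take $Q$ larger than the expected size of $\PP$ by a small power, and decompose $\PP$ into the classes
\[
\PP(q,r):=\{(n,m)\in\PP:\ n\equiv r\ (\mathrm{mod}\ q)\},
\]
where $q\in(Q,2Q]$ is prime. Each class is expected to be empty. Applied to $k$ points of one class, with $k$ large, Lemma \ref{volume} will show that the class lies on a curve of bounded degree. Using a Diophantine statement on a high power of a variety in this way goes back to Caporaso, Harris and Mazur \cite{CHM}. It is also the mechanism of \cite{R}.

We say that $\PP$ is \emph{$(Q,\Delta)$-split} if, for all but at most $\Delta$ primes $q\in(Q,2Q]$, each class $\PP(q,r)$ lies in the zero set of a non-zero polynomial in $\Q[t,w]$ of degree at most $\Delta$.

One modulus is not enough, because each of its $q$ curves might be rich in integer points. The next proposition uses all the moduli together, and shows that the contribution of a rich curve has to be paid essentially only once. Its proof combines the count of congruent pairs in the larger sieve (compare \cite{HV}) with the proof of the Szemer\'edi--Trotter theorem by partitioning \cite{KMS}.

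\begin{prop}\label{key}
Let $\PP$ be $(Q,\Delta)$-split, with abscissae in an interval of length $X$, where $Q_0(\Delta)\le Q\le X$. Suppose that $\PP$ has at most $\mu$ points on each vertical line, and at most $B$ points on each irreducible complex curve of degree at most $\Delta$. Then
\[
|\PP|\ll_\Delta(B+\mu Q)\log X .
\]
\end{prop}

\begin{proof}
We may assume $\PP\ne\varnothing$, so that $\mu\ge1$. Let $\mathcal Q$ be the set of non-exceptional primes, so $|\mathcal Q|\gg Q/\log Q$. Take $\Psi$ from Lemma \ref{gk}, with $R$ to be chosen, and call the components of $\{\Psi\ne0\}$ cells. Discard the points lying on an irreducible complex factor of $\Psi$ of degree at most $\Delta$. There are at most $RB$ of them.

Let $q\in\mathcal Q$, and take a polynomial of degree at most $\Delta$ vanishing on $\PP(q,r)$. Remove its irreducible factors which divide $\Psi$. What remains is a real polynomial $G$, coprime to $\Psi$, which vanishes at the surviving points of the class. By B\'ezout's theorem, $G$ and $\Psi$ have at most $\Delta R$ common zeros. The real zero set of $G$ is a union of $O_\Delta(1)$ points and arcs, so deleting these common zeros leaves $O_\Delta(R)$ connected pieces. Thus the class has at most $\Delta R$ surviving points on $\Psi=0$, and meets $O_\Delta(R)$ cells.

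Let $n_0$ be the number of points of $\PP$ lying in cells. Using any one $q\in\mathcal Q$, we get
\begin{equation}\label{off}
|\PP|\le n_0+RB+2\Delta QR .
\end{equation}
For each $q\in\mathcal Q$, these $n_0$ points fall into at most $c_1QR$ groups according to class and cell, where $c_1=c_1(\Delta)$. By Cauchy's inequality, at least $n_0^2/(c_1QR)$ ordered pairs of points lie in a common group. At most $\mu n_0$ of these pairs have equal abscissae.

On the other hand, only $O(n_0|\PP|/R^2)$ ordered pairs lie in a common cell. A pair with distinct abscissae has them congruent modulo at most $\log X/\log Q$ primes of $\mathcal Q$. Summing over $q$, we obtain
\[
|\mathcal Q|\Big(\frac{n_0^2}{c_1QR}-\mu n_0\Big)\ll\frac{n_0|\PP|}{R^2}\cdot\frac{\log X}{\log Q}.
\]
Hence $n_0\le c_1\mu QR+c_2|\PP|(\log X)/R$, with $c_2=c_2(\Delta)\ge1$. Choose $R:=\lceil2c_2\log X\rceil$ and insert this bound in \eqref{off}.
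\end{proof}

In the next two sections we check that the relevant sets $\PP_1$ and $\PP_2$ are split, and bound $B$. Theorem \ref{T5}, which needs a different argument, is proved in Section \ref{five}.

\section{Estimation of $|\PP_1|$}

Here we prove Theorem \ref{T1}. We have $S_F=|\PP_1|$, where
\[
\PP_1:=\{(n,a)\in\Z^2:\ x<n\le x+h,\ y<a\le z,\ a\mid F(n)\}.
\]
We may assume that $x$ is large and that $y\le x^{g+1}$, since $\PP_1$ is empty for larger $y$. The divisor bound allows us to take $\mu\ll x^\eps$. Put
\[
Q:=x^\eps(1+\eta h).
\]
If $Q>h$, then $|\PP_1|\ll x^\eps Q$ trivially. So assume $Q\le h$. We first show that $\PP_1$ is $(Q,\Delta)$-split for some $\Delta=\Delta(F,\eps)$.

Let $k:=\lceil(2g+5)/\eps\rceil$. In the affine space with coordinates $q,r,u$ and $t_i,a_i,b_i$ $(1\le i\le k)$, let $V$ be the closure of the set defined by
\[
a_ib_i=F(r+qt_i),\qquad a_i\ne0\qquad(1\le i\le k).
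\]
Forgetting the $b_i$ identifies this set with an open subset of $\Af^{3+2k}$. Define
\[
\beta:=\dd q\wedge\dd r\wedge\dd u\wedge\dd t_1\wedge\dots\wedge\dd t_k,\qquad
\omega:=\beta\wedge\frac{\dd a_1}{a_1}\wedge\dots\wedge\frac{\dd a_k}{a_k}.
\]

To check the hypothesis of Lemma \ref{volume}, let $E$ be a prime divisor on a smooth variety with a birational morphism to $V$. Let $\pi$ be a local equation at the generic point of $E$. There we have
\[
\dd a_i/a_i=\ord_E(a_i)\,\dd\pi/\pi+(\text{a regular form}).
\]
If $E$ dominates the space $\Af^{3+k}$ of the $(q,r,u,t_i)$, then $F(r+qt_i)$ does not vanish on $E$. Since $a_i$ and $b_i$ are regular, $\ord_E(a_i)=0$ for all $i$. If $E$ does not dominate that space, then $\beta$ restricts to zero on $E$, and so $\beta\wedge\dd\pi/\pi$ is regular. In both cases $\omega$ has no pole along $E$.

We apply Lemma \ref{volume} to the functions $q,r,u,t_i,a_i-u$, for which
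\[
J=\pm\frac1{qru}\prod_{i\le k}\frac{a_i}{t_i(a_i-u)}.
\]
We obtain a non-zero polynomial $\Phi$ in $q,r,u,t_i,a_i$, of degree $\Delta$ say, such that $|J(P)|\ll|P|$ at every integer point of $V$ with $\Phi\,a_1\cdots a_k\ne0$.

By Lemma \ref{avoid}(i), all but at most $\Delta$ primes $q\in(Q,2Q]$ leave $\Phi$ non-zero when substituted. Fix such a $q$, and a residue class modulo $q$. By the same lemma, we can choose $r\in(x,x+(\Delta+1)q]$ in that class, and then an integer $u\in(y,y+\Delta+1]$, so that $\Phi(q,r,u;\cdot)\not\equiv0$.

Any $k$ points $(r+qt_i,a_i)$ of $\PP_1(q,r)$ give an integer point $P\in V$. Since $q\le2h$ and $\eta y\ge1$, it satisfies
\[
|P|\ll x^{g+1},\qquad qru\ll x^{g+3},\qquad t_i\ll h/q,\qquad a_i-u\ll\eta y .
\]
If $\Phi(P)\ne0$, it follows that
\[
x^{k\eps}\le\Big(\frac q{\eta h}\Big)^k\ll\prod_{i\le k}\frac{a_i}{|t_i(a_i-u)|}\ll x^{2g+4}.
\]
This is false for large $x$. So $\Phi$ vanishes on all such $k$-tuples, and Lemma \ref{avoid}(ii) shows that $\PP_1$ is $(Q,\Delta)$-split.

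Next we prove that one may take
\begin{equation}\label{B1}
B\ll x^\eps\big(\eta h+\sqrt h\,\big).
\end{equation}
Vertical lines contribute at most $\mu$ points. By Lemma \ref{curve}, with $X=x^{g+1}$, we need only consider points with $a=G(n)/v$, where $G$ and $v$ are small. These satisfy $G(n)\mid vF(n)$. Recall that, $F$ being irreducible, it has $\ll m^\eps$ roots modulo $m$. There are three cases.

If $G$ is constant, then $a$ is a fixed integer exceeding $y$ and dividing $F(n)$. This leaves $\ll x^\eps(1+h/y)$ values of $n$, and $1/y\le\eta$.

If $G$ is non-constant and $F\nmid G$, then Lemma \ref{res} leaves $\ll x^\eps$ values of $n$.

Finally, let $G=FG_1$ with $G_1\in\Z[t]$, so that $G_1(n)\mid v$. If $G_1$ is non-constant, there are again $\ll x^\eps$ values of $n$. Otherwise the cofactor $b=F(n)/a$ is fixed. When $y\le x^{g/2}$, we have $|b|\gg y$, and we argue as in the first case. When $h=x$, the condition $y<F(n)/b\le z$ confines $n$ to an interval of length $\ll\eta x$, because $|F'/F|\gg1/x$ on $[x,2x]$.

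This proves \eqref{B1}. Proposition \ref{key} now gives $|\PP_1|\ll x^{3\eps}(\eta h+\sqrt h\,)$, and Theorem \ref{T1} follows.

\section{Estimation of $|\PP_2|$}

Let $I\subset[0,2N]$ be an interval, and let $f\in C^\infty(I)$ satisfy
\begin{equation}\label{upper}
f^{(j)}(t)\ll_jN^{A-j}\qquad(j\ge0,\ t\in I).
\end{equation}
In proving Theorems \ref{T3} and \ref{T4}, we may suppose that $N$ is large and $\delta\ge N^{-1/2}$. For $N^{-1/2}\le\delta\le1$, put
\[
\PP_2:=\{(n,m)\in\Z^2:\ n\in I,\ |m-f(n)|\le\delta\}.
\]
We shall show that
\begin{equation}\label{P2}
|\PP_2|\ll N^{3\eps}(\delta N+M).
\end{equation}
Here $M$ is the largest number of points of $\PP_2$ on a graph $w=G(t)/v$ as in Lemma \ref{curve}, with $X=N^{A+1}$ and a suitable $\Delta=\Delta(A,\eps)$.

Let $Q:=\delta N^{1+\eps}$. We may assume $Q\le N$, as \eqref{P2} is otherwise trivial. Put $s:=\lceil(A+1)/\eps\rceil$, and cut $I$ into $O(N^\eps)$ intervals of length at most $N^{1-\eps}$. On each of these, Taylor's formula gives
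\[
f(t)=\sum_{j\le s}\alpha_jt^j+O(1/N),\qquad\alpha_j\ll N^A .
\]
Let $\PP$ be the part of $\PP_2$ above one such interval. We claim that it is $(Q,\Delta)$-split.

Let $V$ be the affine space with coordinates $q,r,u,c_0,\dots,c_s$ and $t_i,m_i$ $(1\le i\le k)$, and let $\omega$ be its standard volume form. Put
\[
w_i:=m_i-\frac1u\sum_{j\le s}c_j(r+qt_i)^j .
\]
Apply Lemma \ref{volume} to the functions $q,r,u,c_j,t_i,w_i$. They are obtained from the coordinates by a triangular substitution, so
\[
J=\pm\frac1{qru\,c_0\cdots c_s}\prod_{i\le k}\frac1{t_iw_i}.
\]
Let $\Phi$ be a non-zero polynomial vanishing on the exceptional set, and let $\Delta$ be its degree. Exclude at most $\Delta$ primes $q$, and fix a residue class modulo a remaining $q\in(Q,2Q]$. Lemma \ref{avoid}(i) lets us choose successively $r$ in that class and integers $u,c_j$ with
\[
0<r\le(\Delta+1)q,\qquad0<u-N^{s+1}\le\Delta+1,\qquad0<c_j-u\alpha_j\le\Delta+1,
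\]
in such a way that $\Phi$ does not vanish identically in the $t_i,m_i$.

For $k$ points $(r+qt_i,m_i)\in\PP(q,r)$, we then have $t_i\ll N/q$ and $w_i\ll\delta+1/N\ll\delta$. All coordinates of the resulting point of $V$ are $\ll N^{A+s+1}$. If $\Phi$ does not vanish there, we get
\[
N^{k\eps}\le\Big(\frac q{\delta N}\Big)^k\ll\prod_{i\le k}\frac1{|t_iw_i|}\ll N^{(s+5)(A+s+1)}.
\]
The last exponent is independent of $k$. Fixing $k$ large enough in terms of $A$ and $\eps$, we reach a contradiction for large $N$. The claim follows from Lemma \ref{avoid}(ii).

We may take $\mu=3$. Lemma \ref{curve} gives $B\ll N^{1/2+\eps}+M$. Apply Proposition \ref{key} and sum over the $O(N^\eps)$ intervals. Since $\delta N\ge\sqrt N$, this proves \eqref{P2}.

\begin{proof}[Proof of Theorem \ref{T3}]
After subtracting an integer from $f$, we have \eqref{upper}. By \eqref{P2}, it is enough to show that $M\ll\delta N+N^{1/2+\eps}$.

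Fix a graph $w=G(t)/v$, and now let $s\ge0$ denote its degree. Let $\Sc$ be the set of abscissae of the points of $\PP_2$ on it, and put $\lambda_j:=TN^{-j}$. Suppose that $s+2$ elements of $\Sc$ are at mutual distances at least $\ell$. The divided difference of $f-G/v$ at these points is $\ll\delta\ell^{-s-1}$, and it equals a value of $f^{(s+1)}/(s+1)!$. By \eqref{der}, $\ell^{s+1}\ll\delta/\lambda_{s+1}$. Therefore $\Sc$ is covered by $O(1)$ intervals of length
\begin{equation}\label{L}
L:=\min\{N,(\delta/\lambda_{s+1})^{1/(s+1)}\}.
\end{equation}
This suffices if $s=0$, for then $L\le\delta N$. It also suffices if $L\le\sqrt N$ or $|\Sc|\le2(s+1)$. In the remaining case, $\lambda_s=N\lambda_{s+1}<N^{(1-s)/2}\le1$.

Choose $s+1$ elements of $\Sc$ at mutual distances $\gg|\Sc|$. The divided difference at these points shows that the leading coefficient of $G/v$ is $\ll\lambda_s+|\Sc|^{-s}$. This coefficient is at least $1/v$ in absolute value. Lemma \ref{kon} thus yields
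\[
|\Sc|\ll N^\eps\big(1+L\lambda_s^{1/s}+L/|\Sc|\big).
\]
Here $L\lambda_s^{1/s}\le L\lambda_s^{1/(s+1)}\le(\delta N)^{1/(s+1)}\le\sqrt N$, and $L\le N$. Hence $|\Sc|\ll N^{1/2+\eps}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The result is trivial for $\delta>\frac13$. Cover $\Gamma$ by finitely many short overlapping arcs, each a graph of slope at most $2$ in absolute value over one of the axes. After an integer translation, and possibly an exchange of coordinates, we are reduced to $\PP_2$ with $3\delta$ in place of $\delta$, with $A=1$, and with $|f''|\asymp1/N$.

A graph of degree at most $1$ contains $\ll1+\sqrt{\delta N}$ points of $\PP_2$, by the argument leading to \eqref{L} with second divided differences. A graph of degree at least $2$ contains $\ll N^{1/2+\eps}$ points, by Lemma \ref{curve} with the coordinates exchanged. The theorem now follows from \eqref{P2}.
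\end{proof}

\section{Estimation of the number of divisors near $\sqrt n$}\label{five}

The upper bound in Theorem \ref{T5} comes from a form of B\"uchi's problem in which the arguments are arbitrary.

\begin{prop}\label{six}
There is an absolute constant $A>0$ with the following property. If $t_1,\dots,t_6$ are distinct integers, and $b,c,l_1,\dots,l_6$ are integers with $b^2\ne4c$ and
\begin{equation}\label{buchi}
l_j^2=t_j^2+bt_j+c\qquad(1\le j\le6),
\end{equation}
then $|b|\le(\max_j|t_j|)^A$.
\end{prop}

The surfaces \eqref{buchi}, and the differential expression $W$ below, were used by Vojta \cite{V00} in his work on B\"uchi's problem. The passage from his conjecture to height bounds in families follows an idea of Ih \cite{Ih}. We first exclude the curves that could carry infinitely many integer points.

\begin{lem}\label{laurent}
Let $t_1,\dots,t_6\in\C$ be distinct. If $b,c,l_j\in\C[\xi,\xi^{-1}]$ satisfy \eqref{buchi} and $b^2\ne4c$, then they are all constant.
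\end{lem}

\begin{proof}
Suppose not. Then $b$ or $c$ has a pole at $0$ or $\infty$. Write $'$ for $\xi\,\dd/\dd\xi$. This operator preserves regularity at each point of $\Pj^1$. It lowers the order of vanishing by at most one, and does not lower it at $0$ or $\infty$. Put
\[
W:=c'^2-b'(bc'-b'c).
\]
Translating the $t_j$ by a constant $-t$ replaces $(b,c)$ by $(b+2t,c+bt+t^2)$, and leaves $W$ unchanged.

Assume first that $W\ne0$. Then no $l_j$ is zero, since otherwise a translation would give $c=0$. We claim that
\begin{equation}\label{ord}
\ord W\ge\sum_{j\le6}\ord l_j
\end{equation}
at every point of $\Pj^1$, with strict inequality at the poles of $b$ or $c$. This is impossible, as each side sums to zero over $\Pj^1$.

At a given point, put $m_j:=\ord l_j$. Relabel so that $m_1\ge m_2\ge\cdots$, and translate so that $t_1=0$ and $c=l_1^2$.

Suppose that $b$ and $c$ are regular at the point. A monic quadratic has at most two roots, so $m_j=0$ for $j\ge3$. We have $\ord c=2m_1$ and $\ord c'\ge m_1$. The identity $t_2b=l_2^2-l_1^2-t_2^2$ gives $\ord b'\ge m_2$. Thus $\ord W\ge m_1+m_2$.

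Suppose instead that $\min(\ord b,\ord c)=-e<0$. At most one of the $l_j^2$ has order greater than $-e$, so the right side of \eqref{ord} is $\frac12(\ord c-5e)$. If $\ord c>-e$, then $\ord W\ge\ord c-2e$, which is larger. If $\ord c=-e$, the terms of order $-2e$ in $bc'-b'c$ cancel, and $\ord W>-3e$. This proves the claim.

Therefore $W=0$. Then $b'\ne0$, for otherwise $c'=0$ too. The function $\alpha:=-c'/b'$ satisfies $\alpha^2+b\alpha+c=0$. Differentiating gives $(2\alpha+b)\alpha'=0$. Since $(2\alpha+b)^2=b^2-4c\ne0$, we see that $\alpha$ is constant, and
\[
l_j^2=(t_j-\alpha)(t_j+\alpha+b).
\]
Take three indices with $t_j\ne\alpha$. The corresponding $l_j$ are non-zero, and no two of them vanish at the same point. Hence $\ord b'\ge\sum\ord l_j$, the sum being over these three indices, wherever $b$ is regular. At a pole of $b$ of order $e$, the inequality is strict, because $-e>-3e/2$. This is again impossible.
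\end{proof}

\begin{proof}[Proof of Proposition \ref{six}]
First fix distinct $t_j\in\C$. The surface \eqref{buchi} is an open subset of the surface in $\Pj^6$ on which
\[
(l_0^2,l_1^2,\dots,l_6^2)=(a,\ at_1^2+bt_1+c,\ \dots,\ at_6^2+bt_6+c)
\]
for some $a,b,c$. This is an intersection of four diagonal quadrics. Any three of the seven linear forms in $a,b,c$ are independent, so every non-trivial relation among them involves at least four. At a singular point, four of the $l_j$ would therefore vanish, and then all of them would. So the surface is a smooth complete intersection. Its canonical bundle is $\mathcal O(1)$, and it is of general type.

Consider also a curve in the surface \eqref{buchi} which is not contained in $b^2=4c$. Let its smooth projective model have genus $\gamma$ and $\nu\ge1$ points at infinity. Lemma \ref{laurent} excludes the case $\gamma=0$, $\nu\le2$. Hence
\begin{equation}\label{hyp}
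2\gamma-2+\nu>0 .
\end{equation}

Now regard \eqref{buchi} as a subvariety of $\Af^6\times\Af^8$ over $\Q$, with $\mathbf t=(t_j)$ in the first factor. Let $U$ be the open subset where the $t_j$ are distinct and $b^2\ne4c$. By Noetherian induction, it suffices to prove the following. For each irreducible closed subvariety $V$ meeting $U$, the integer points of $V\cap U$ outside some proper closed subset of $V$ satisfy
\begin{equation}\label{goal}
\log(1+|b|)\ll_V1+\log|\mathbf t| .
\end{equation}
We may assume that $V$ is geometrically irreducible, since otherwise its rational points are not dense.

Choose a smooth projective model $Y$ of $V$ on which the projections extend to morphisms $\pi:Y\to\Pj^6$ and $\rho:Y\to\Pj^8$. We may arrange that $D:=(\rho^*\Pi)_{\rm red}$ has simple normal crossings. Each geometric component of the generic fibre of $Y\to\pi(Y)$ is a point, a curve satisfying \eqref{hyp}, or a surface of general type. So $K+D$ is big on the generic fibre.

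Let $\Am$ be ample on $Y$. For some $m\ge1$, the divisor $m(K+D)-\Am$ has a non-zero section on the generic fibre. Consequently, for some $m'\ge0$, the divisor $m(K+D)-\Am+m'\pi^*\Pi$ is linearly equivalent to an effective one. Outside a proper closed set, integer points therefore satisfy
\[
\hgt_\Am\le m\hgt_{K+D}+m'\log|\mathbf t|+O(1).
\]
They also satisfy $\hgt_D=\lambda_{D,\infty}+O(1)$. Lemma \ref{vojta} with $\eps=1/(2m)$ gives $\hgt_\Am\ll1+\log|\mathbf t|$, outside a further proper closed set. This implies \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Put $\vartheta:=1/(4A)$, and suppose that $n$ has divisors $d_1<\dots<d_6$ in $(\sqrt n,\sqrt n+n^{1/4+\vartheta}]$. The integers $s_j:=d_j+n/d_j$ are strictly increasing, and
\[
0<s_j-2\sqrt n=(d_j-\sqrt n)^2/d_j\le n^{2\vartheta}.
\]
Equations \eqref{buchi} hold with
\[
t_j=s_j-s_1,\qquad l_j=d_j-n/d_j,\qquad b=2s_1,\qquad c=s_1^2-4n,
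\]
and $b^2-4c=16n\ne0$. Proposition \ref{six} gives $4\sqrt n<b\le n^{2A\vartheta}=\sqrt n$, a contradiction.

For the second assertion we use products of Fibonacci numbers $\mathsf F_m$ and Lucas numbers $\mathsf L_m$, in the spirit of the constructions in \cite{CG}. We recall informal reports of Pell-type families with five divisors, and claim no priority for this part. Put $\varphi:=(1+\sqrt5)/2$, $\varrho:=-\varphi^{-2}$ and $\xi:=\varrho^m$, so that
\[
\mathsf L_{m+j}=\varphi^{m+j}(1+\xi\varrho^j),\qquad\sqrt5\,\mathsf F_{m+j}=\varphi^{m+j}(1-\xi\varrho^j).
\]
Let
\[
n:=25\prod_{j=0}^3\mathsf F_{m+j}\mathsf L_{m+j}=\varphi^{8m+12}\prod_{j=0}^3(1-\xi^2\varrho^{2j}).
\]
For each of the eight $\sigma\in\{\pm1\}^4$ with $\sigma_0\sigma_1\sigma_2\sigma_3=1$, the number
\[
d_\sigma:=\varphi^{4m+6}\prod_{j=0}^3(1+\sigma_j\xi\varrho^j)=\sqrt n\,\Big(1+\xi\sum_{j=0}^3\sigma_j\varrho^j+O(\xi^2)\Big)
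\]
is an integer, and $d_\sigma d_{-\sigma}=n$. The eight sums over $j$ are distinct and non-zero, because $|\varrho|<\frac12$. Two more divisors are
\[
d_*:=5\,\mathsf F_m\mathsf L_m\mathsf F_{m+3}\mathsf L_{m+3}=\sqrt n\,\big(1-\tfrac12(1-\varrho^2)(1-\varrho^4)\xi^2+O(\xi^4)\big)
\]
and $n/d_*$. For large $m$, these ten divisors are distinct, and five of them exceed $\sqrt n$. Finally,
\[
|\xi|\sqrt n\sim\varphi^3n^{1/4},\qquad\varphi^3\sum_{j=0}^3|\varrho|^j=3\sqrt5<7 .
\]
So all five lie in $(\sqrt n,\sqrt n+7n^{1/4}]$. By the first assertion, there is no sixth when $m$ is large.
\end{proof}

\end{document}
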